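\documentclass{ws-procs975x65}

\begin{document}

\title{Minimal dissipation of a rotating black hole in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-time thermodynamics bounds the entropy produced in a process by the square of a thermodynamic length divided by the duration. For Kerr black holes this bound has so far been borrowed from ordinary thermodynamics. It contains an undetermined relaxation time, assumes slow driving, and uses an indefinite metric. We derive a bound of this form from the Einstein equations, with no free parameter and no expansion around equilibrium. It holds for every axisymmetric process in which matter obeys the dominant energy condition and the horizon sections remain stable. The length follows in closed form from a new sharp refinement of the inequality between area and angular momentum, and its line element cannot be enlarged at any subextremal state. We apply the bound to Penrose processes and obtain a finite-time correction to the 29\% efficiency limit, a minimal duration for extracting work by a complete spin-down, and a logarithmic enhancement of the losses near extremality. A weaker bound holds without symmetry or stability.
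\end{abstract}

\bodymatter

\section{Introduction}
A rotating black hole can be used as a source of work \cite{Penrose}. If its area is kept fixed, up to 29\% of its mass is available \cite{Christodoulou}. This limit is reached by reversible transformations, and it does not say how much is lost when the extraction has to be finished in a given time.

In ordinary thermodynamics such losses obey $\Delta S\ge\epsilon L^2/t$, where $L$ is the length of the process in the Hessian metric of the entropy, $t$ its duration and $\epsilon$ a relaxation time \cite{SalamonBerry}. Gruber \cite{Gruber} computed $L$ for Kerr black holes at constant mass $M$ and at constant angular momentum $J$, and found that the losses grow towards extremality. The analysis was extended to geodesics and to the maximal work in Ref.~\refcite{Bravetti}, and to further optimal processes in Ref.~\refcite{Avramov}. This approach leaves $\epsilon$ undetermined and requires $\epsilon\ll t$. Moreover, the Kerr Hessian is Lorentzian \cite{Aman}, so that the length between two given states has no positive minimum. More recently, finite-time bounds have been found for charged AdS black holes, in a Fokker--Planck model with an assumed mobility \cite{Wang} and from the area law of a near-critical holographic superconductor \cite{Shi}. Neither concerns rotation or general matter.

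Here we obtain the length from general relativity. Let $S=A/4$ be the entropy and $j=2\pi J/S$, so that $j=\pm1$ is extremal. We use Planck units. Under the hypotheses stated below, changing the angular momentum from $J_i$ to $J_f$ within the horizon time $\tau$ costs
\begin{equation}\label{main}
 S_f-S_i\;\ge\;\frac{S_f}{2\tau}\left(\int_{2\pi J_i/S_f}^{2\pi J_f/S_f}\frac{dj}{\sqrt{m(j)}}\right)^{2},
\end{equation}
where
\begin{equation}\label{m}
 m(j)=\frac{4}{27}\Big[8-9j^2+(4-3j^2)^{3/2}\Big].
\end{equation}
The horizon equations that we use are standard, and the first step of the argument is modelled on the speed limits of stochastic thermodynamics \cite{Shiraishi}. The main new ingredient is a sharp bound on the matter stress that a rotating horizon can support. It refines the inequality $A\ge8\pi|J|$ of Refs.~\refcite{Hennig,DainReiris,JRD}. Related bounds on the shape of the horizon appear in Ref.~\refcite{Shape}.

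\section{Finite-time thermodynamics of a horizon}
We describe the horizon as a smooth null hypersurface with spherical sections labelled by $s$. Its generator is $\ell=\partial_s$, with $\nabla_\ell\ell=\kappa\ell$, and a dot denotes the Lie derivative along $\ell$. A section has the metric $q_{AB}$, the derivative $D_A$, the Gauss curvature $K$ and the ingoing null normal $n$, with $\ell\cdot n=-1$. Let $\theta$ and $\sigma_{AB}$ be the expansion and shear of $\ell$, let $\theta_n$ be the expansion of $n$, and let $\omega_A=-n_b\nabla_A\ell^b$. The Einstein equations imply the Raychaudhuri, Damour and cross-focusing equations \cite{GJ,BF}
\begin{align}
 \dot\theta&=\kappa\theta-\tfrac12\theta^2-|\sigma|^2-8\pi T_{\ell\ell}\,,\label{ray}\\
 \dot\omega_A+\theta\omega_A&=8\pi T_{\ell A}+D_A\big(\kappa+\tfrac12\theta\big)-D^B\sigma_{AB}\,,\label{dns}\\
 \dot\theta_n+(\kappa+\theta)\theta_n&=-\mathcal G[\omega]\,,\qquad
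 \mathcal G[\omega]:=K-D\cdot\omega-|\omega|^2-8\pi T_{\ell n}\,.\label{cross}
\end{align}
We assume the dominant energy condition throughout. The vector $-T^a{}_b\ell^b$ is then future causal, which means
\begin{equation}\label{dec}
 T_{\ell\ell}\ge0\,,\qquad T_{\ell n}\ge0\,,\qquad q^{AB}T_{\ell A}T_{\ell B}\le2\,T_{\ell\ell}T_{\ell n}\,.
\end{equation}

To measure durations we fix the parameter by
\begin{equation}\label{clock}
 \kappa+\tfrac12\theta=1\,.
\end{equation}
If $w$ is the area element and $v$ an affine parameter along a generator, this is achieved by $s=\ln\int\!\sqrt w\,dv$, the logarithm of the dressing time of Ref.~\refcite{CFL}. For an initially stationary black hole we choose the integration constant so that $\ell$ tends to the Killing generator in the past. For a weakly perturbed hole of Hawking temperature $T_H$, one has $ds=2\pi T_H\,dt$, where $t$ is the advanced time of distant observers. The process takes place in $0\le s\le\tau$.

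With this clock, Eq.~\eqref{ray} becomes linear in $w$,
\begin{equation}\label{lin}
 \dot w-\ddot w=\big(|\sigma|^2+8\pi T_{\ell\ell}\big)\,w\,.
\end{equation}
The dynamical entropy $S_d=S-\dot S$ of Ref.~\refcite{HWZ} therefore obeys the exact balance
\begin{equation}\label{Sd}
 \dot S_d=\frac14\oint\big(|\sigma|^2+8\pi T_{\ell\ell}\big)\,dA\;\ge\;0\,.
\end{equation}
We write $\Delta S_d=S_d(\tau)-S_d(0)$. We call a process \emph{complete} if the horizon extends to all $s\in\mathbb R$, with $\theta\to0$ uniformly at both ends and $S\to S_i,S_f$. In that case $e^{-s}\dot S$ is nonincreasing by Eq.~\eqref{Sd} and tends to zero in the future, so that $\dot S\ge0$. Hence
\begin{equation}\label{complete}
 S(s)\le S_f\,,\qquad S_f-S_i\ge\Delta S_d\,.
\end{equation}

Next, let $\varphi$ be a vector field tangent to the sections and commuting with $\ell$, and put $J=-\frac1{8\pi}\oint\omega_A\varphi^A\,dA$. If $\varphi$ is an axial Killing field, this is the Komar angular momentum. Equations \eqref{dns} and \eqref{clock} give
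\begin{equation}
 -8\pi\dot J=\oint\big(8\pi T_{\ell A}\varphi^A+\tfrac12\sigma^{AB}\Sigma_{AB}\big)\,dA\,,
\end{equation}
where $\Sigma$ is the trace-free part of $\mathcal L_\varphi q$. By Eq.~\eqref{dec}, the integrand is at most
\[
 \big(8\pi T_{\ell\ell}+|\sigma|^2\big)^{1/2}\big(16\pi T_{\ell n}|\varphi|^2+\tfrac14|\Sigma|^2\big)^{1/2}
\]
in modulus. The Cauchy--Schwarz inequality and Eq.~\eqref{Sd} then yield
\begin{equation}\label{speed}
 8\pi^2\dot J^2\le\mu\,\dot S_d\,,\qquad
 \mu:=\oint\big(8\pi T_{\ell n}|\varphi|^2+\tfrac18|\Sigma|^2\big)\,dA\,.
\end{equation}
Thus a torque can act with little dissipation only if the mobility $\mu$ is large. In the Blandford--Znajek process \cite{BZ}, for example, $8\pi T_{\ell n}$ is the sum of the squared normal electric and magnetic fields. For test matter $\mu$ is unrestricted. We now show that self-gravity limits it.

\section{The thermodynamic length of a rotating black hole}
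In this section $\varphi$ is an axial Killing field of the spacetime, so that $\Sigma=0$. We also require each section in $0\le s\le\tau$ to be \emph{stable}, meaning that
\begin{equation}\label{stable}
 \mathcal G[\omega+D\chi]\ge0\qquad\text{for some function }\chi\,.
\end{equation}
The function $\chi$ corresponds to a rescaling of the null normals and may differ from section to section. For marginally trapped surfaces, this is the usual outer or stability condition \cite{Hayward,AMS}, which also underlies the inequality $A\ge8\pi|J|$ \cite{JRD}. On a stationary horizon Eq.~\eqref{cross} gives $\mathcal G=-\kappa\theta_n$. Stability therefore holds for any stationary hole with $\kappa>0$ and $\theta_n<0$, with or without surrounding matter, and for all nearby geometries.

Since $\mathcal G$ is concave in $\chi$, we may average $\chi$ over rotations and take it to be axisymmetric. On a section of area $A=4\pi R^2$ we use the area coordinate $x\in[-1,1]$ and write
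\begin{equation}\label{data}
 q=R^2\Big(\frac{dx^2}{f}+f\,d\phi^2\Big),\qquad
 \omega+D\chi=\frac zf\,dx-h\,d\phi\,,\qquad U=8\pi R^2T_{\ell n}\,.
\end{equation}
Regularity requires $f=z=h=0$ and $f'=\mp2$ at $x=\pm1$, where a prime denotes $d/dx$. We have $K=-f''/2R^2$ and $D\cdot(\omega+D\chi)=z'/R^2$. In terms of $y=z+f'/2$, condition \eqref{stable} reads
\begin{equation}\label{riccati}
 0\le U\le\mathcal U[f,y,h]:=-y'-\frac{z^2+h^2}{f}\,,\qquad y(\pm1)=\mp1\,.
\end{equation}
The spin and the mobility are
\begin{equation}
 j=\frac12\int_{-1}^1h\,dx\,,\qquad \frac\mu A=\frac12\int_{-1}^1Uf\,dx\,.
\end{equation}

We will bound a linear combination of these two integrals by adding a total derivative. For $1\le c\le5/3$, let
\begin{equation}
 y_0=\tfrac12(c^2-1)\,,\qquad b=(1+c)^2(2-c)\,,\qquad a^2=\tfrac14(1+c)^3(5-3c)\,,
\end{equation}
where $a$ may have either sign. These constants satisfy
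\begin{equation}\label{ident}
 b=a^2+3y_0^2\,,\qquad \tfrac14b^2=a^2+2y_0^3\,,\qquad \tfrac12b-y_0=(1+c)(1-y_0)>0\,.
\end{equation}
Define an odd function $Y$ on $[-b/2,b/2]$ by $Y(g)=g$ for $0\le g\le y_0$, and by
\begin{equation}
 Y(g)=\frac{bg-2y_0^3}{a^2+g^2}=1-\frac{(b/2-g)^2}{a^2+g^2}\qquad\text{for }y_0\le g\le b/2\,.
\end{equation}
On the second branch, $Y$ increases from $y_0$ to $1$, and its derivative $Y_g=(b-2gY)/(a^2+g^2)$ decreases from $1$ to $0$. On the first branch, $a^2+3g^2\le b$. Hence $Y$ is a $C^1$ bijection onto $[-1,1]$, and for $|g|<b/2$
\begin{equation}\label{Y}
 0<Y_g\le1\,,\qquad (a^2+g^2)Y_g+2gY\le b\,.
\end{equation}

By Eq.~\eqref{riccati}, $y$ is nonincreasing and runs from $1$ to $-1$. We can therefore define a continuous function $g(x)$ by $Y(g(x))=y(x)$. On the interval where $|y|<1$, we insert $f'=2(Y-z)$ and $g'=y'/Y_g$ and use Eqs.~\eqref{riccati} and \eqref{Y} to find
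\begin{align}
 Uf+2ah+(fg)'&\le Uf\Big(1-\frac1{Y_g}\Big)+\Big(2ah-\frac{h^2}{Y_g}\Big)-\Big(2gz+\frac{z^2}{Y_g}\Big)+2gY\nonumber\\
 &\le(a^2+g^2)Y_g+2gY\;\le\;b\,.\label{calib}
\end{align}
If $|y|=1$ on an interval adjoining a pole, then Eq.~\eqref{riccati} forces $U=h=z=0$ there, and the left side of Eq.~\eqref{calib} equals $b$. Since $fg$ is continuous and vanishes at the poles, integration gives
\begin{equation}\label{lines}
 \mu/A+2|a|\,|j|\le b\,.
\end{equation}
For $c=1$ this is $\mu/A\le4(1-|j|)$, which contains $|j|\le1$. We may thus set
\begin{equation}\label{u}
 u=\sqrt{4-3j^2}\in[1,2]\,,\qquad c=\tfrac13(1+2u)\,,
\end{equation}
for which $|a|=(1+c)|j|$ and
\[
 b-2|aj|=\tfrac12(1+c)^2(c-1)=\tfrac4{27}(u+2)^2(u-1)=m(j)\,.
\]
We have shown that \emph{every stable axisymmetric section satisfies}
\begin{equation}\label{geom}
 \oint8\pi T_{\ell n}|\varphi|^2\,dA\;\le\;A\,m\Big(\frac{8\pi J}{A}\Big).
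\end{equation}
The function $m$ decreases with $|j|$. The ratio $m/(1-j^2)=\frac49(u+2)^2/(u+1)$ increases with $u$, so that
\begin{equation}\label{msimple}
 2(1-j^2)\le m(j)\le\tfrac{64}{27}(1-j^2)\,.
\end{equation}

Combining Eqs.~\eqref{speed} and \eqref{geom}, we obtain the speed limit
\begin{equation}\label{rate}
 2\pi^2\dot J^2\le S\,m(j)\,\dot S_d\,.
\end{equation}
A second use of the Cauchy--Schwarz inequality, now in $s$, gives our central result. \emph{For every axisymmetric process with stable sections that obeys the dominant energy condition,}
\begin{equation}\label{length}
 \Delta S_d\ge\frac{L^2}{\tau}\,,\qquad L=\int\sqrt{\frac{2\pi^2}{S\,m(j)}}\;|dJ|\,.
\end{equation}
The dependence on the path can be removed. At fixed $J$, the product $S\,m(2\pi J/S)$ increases with $S$. For a complete process, Eq.~\eqref{complete} thus allows us to replace $S$ by $S_f$ in Eq.~\eqref{rate}. Integrating once more proves Eq.~\eqref{main}, with $J_i=J(0)$ and $J_f=J(\tau)$. If $m$ vanishes on the path, one integrates with $m+\delta$ and lets $\delta\to0$.

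\section{Optimality of the bound}
We first show that Eq.~\eqref{geom} is sharp. Fix $|j|<1$, take $c$ from Eq.~\eqref{u}, and let $a=(1+c)j$ and $C=(b/2-y_0)^{-1}$. For $-1\le x<0$, put
\begin{equation}
 g=\frac b2-\frac{1+x}{C}\,,\qquad y=Y(g)\,,\qquad f=C\,(b-2gY)\,,\qquad h=aY_g\,.
\end{equation}
Extend $f$ and $h$ as even functions and $y$ as an odd function. For $x<0$ one finds $z=-gY_g$ and $(z^2+h^2)/f=Y_g/C=-y'$, and the conditions at the pole hold. Thus $\mathcal U$ vanishes except for a point mass $2y_0$ at the equator, where $y$ jumps. By Eq.~\eqref{ident}, the spin is $aC(1-y_0)=j$, and $f(0)=1+c$. The choice $U=\mathcal U$ gives $\mu/A=y_0(1+c)=m(j)$. The extremal configuration therefore consists of two vacuum caps joined by an equatorial ring of matter.

We call smooth regular data $(f,h,U)$ \emph{admissible} if $0<U<\mathcal U$ on $[-1,1]$ for some $y$. The ring can be approximated by admissible data, because $\mathcal U$ is concave in $(f,y,h)$. Take a convex combination, with a small weight $\delta$, with the round sphere $(1-x^2,-x,0)$, which has $\mathcal U=1$. Then smooth the result by convolution near $x=0$, using a fixed cutoff in $\frac14<|x|<\frac12$. For $|x|\le\frac14$, Jensen's inequality shows that the new $\mathcal U$ is at least the convolution of the old one. Elsewhere $\mathcal U$ converges uniformly as the kernel narrows. For a narrow kernel we thus have $\mathcal U\ge\delta/2$, and $U=\mathcal U-\delta/4$ is admissible. As the width of the kernel and then $\delta$ tend to zero, the spin tends to $j$ and $\mu/A$ tends to $m(j)$.

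Next we turn any smooth family $(f,h,U)(\xi)$, $0\le\xi\le1$, of admissible data into a slow process. Let $\xi=s/\tau$, fix $R$ and a new $\delta>0$, and multiply the metric in Eq.~\eqref{data} by a function $w(s,x)$. Then $|\sigma|^2=f_\xi^2/(2\tau^2f^2)$. We prescribe $\omega_\phi=-h/w$, $T_{\ell x}=0$ and
\begin{equation}
 8\pi T_{\ell n}=\frac U{R^2}\,,\quad
 8\pi T_{\ell\phi}=-\frac{h_\xi}{w\tau}\,,\quad
 8\pi T_{\ell\ell}=\frac1{2w\tau^2}\Big[(1+\delta)\frac{h_\xi^2}{Uf}+\delta\Big].
\end{equation}
We define $\kappa$ by Eq.~\eqref{clock} and solve Eq.~\eqref{lin} with $w=1$ and $\dot w=0$ at $s=\tau$. Since
\[
 \dot w=\int_s^\tau e^{s-s'}\big(|\sigma|^2+8\pi T_{\ell\ell}\big)\,w\,ds'=O(\tau^{-2})\,,
\]
we have $w-1=O(\tau^{-1})$, and the same holds for its $x$-derivatives. The $\phi$-component of Eq.~\eqref{dns} is satisfied. Its $x$-component determines $\omega_x$, which is a gradient and does not affect stability. For large $\tau$, all sections are therefore stable and the inequalities \eqref{dec} are strict.

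These data belong to a spacetime. The covector $P_a=T_{ab}\ell^b$ is timelike, and we complete the stress tensor on the horizon to that of dust, $T_{ab}=P_aP_b/T_{\ell\ell}$. In Gaussian null coordinates the metric is
\[
 2\,ds\,(dr-r\alpha\,ds-r\beta_Adx^A)+\gamma_{AB}\,dx^Adx^B\,,
\]
and $\alpha,\beta,\gamma$ are fixed at $r=0$ by $\kappa,\omega,q$. The Ricci tensor at $r=0$ has the following structure \cite{HIW}. The $ss$ and $sA$ equations are Eqs.~\eqref{ray} and \eqref{dns}. The $AB$ equations are linear transport equations for $\partial_r\gamma_{AB}$. The $sr$, $rA$ and $rr$ equations can be solved algebraically for $\partial_r\alpha$, $\partial_r\beta_A$ and $\gamma^{AB}\partial_r^2\gamma_{AB}$, which do not enter the others. Hence there is an axisymmetric metric whose Einstein tensor equals $8\pi T_{ab}$ on the horizon. Dust is strictly positive on pairs of future causal vectors, so the dominant energy condition also holds in a neighbourhood. By Eq.~\eqref{Sd}, the process produces
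\begin{equation}\label{cost}
 \Delta S_d=\frac{\pi R^2}{4\tau}\int_0^1\!d\xi\int_{-1}^1\!dx\,\Big[\frac{f_\xi^2}{f^2}+(1+\delta)\frac{h_\xi^2}{Uf}+\delta\Big]+O(\tau^{-2})\,.
\end{equation}

Now take admissible data with spin $j_0$ and $\mu/A=m_0$. Keep $f$ and $U$ fixed, and let $h=h_0+\lambda\xi Uf$ with $\lambda$ small. The spin changes by $\lambda m_0$, and the double integral in Eq.~\eqref{cost} equals $2(1+\delta)\lambda^2m_0+2\delta$. Letting $\tau\to\infty$, $\delta\to0$ and $\lambda\to0$, in this order, we find
\begin{equation}
 \frac{\tau\,\Delta S_d}{L^2}\longrightarrow\frac{m(j_0)}{m_0}\,.
\end{equation}
This ratio can be made arbitrarily close to one near any subextremal state. \emph{Hence no continuous line element that is larger at some subextremal state can replace the one in Eq.~\eqref{length}.}

The power of $\tau$ is also optimal for finite changes of spin. With $N=1+j^2x^2$, the sections of the Kerr horizon have
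\begin{equation}
 f=\frac{(1+j^2)(1-x^2)}{N}\,,\qquad h=j(1-x^2)\Big[\frac{1+j^2}{N^2}+\frac{1-j^2}{2N}\Big],
\end{equation}
and the choice $z=j^2xf/N$ gives
\begin{equation}
 \mathcal U=\frac{1-j^2}{N}\Big[1-\frac{j^2(1-j^2)(1-x^2)}{4(1+j^2)}\Big]>0\qquad\text{for }|j|<1\,.
\end{equation}
These data are admissible for small $U>0$. By Eq.~\eqref{cost}, any two subextremal spins can therefore be connected with $\Delta S_d=O(1/\tau)$. For small spins and $U$ close to $\mathcal U$, this simple protocol approaches $32/9$ times the lower bound.

\section{Energy extraction from a Kerr black hole}
We now consider complete processes that begin and end in Kerr states, for which
\begin{equation}
 M^2=\frac{S}{4\pi}(1+j^2)\,,\qquad \kappa_K=2\pi T_H=\frac{1-j^2}{2R\sqrt{1+j^2}}\,.
\end{equation}
The integral in Eq.~\eqref{main} is evaluated by substituting $u=2-\sin^2\vartheta$. With $\Gamma^2=1-\frac14\sin^2\vartheta$, one has $dj/\sqrt m=\frac34(2\Gamma^{-1}-\Gamma^{-3})\,d\vartheta$ for $j\ge0$. Therefore
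\begin{equation}\label{Lambda}
 \Lambda(j):=\int_0^j\frac{dj'}{\sqrt{m(j')}}=\frac32F(\vartheta)-E(\vartheta)+\frac{\sin\vartheta\cos\vartheta}{4\Gamma}\;\ge\;\frac{3\sqrt3}{8}\,j\,,
\end{equation}
where $F$ and $E$ are the elliptic integrals of modulus $1/2$, and the inequality follows from Eq.~\eqref{msimple}. The tabulated complete integrals give $\Lambda(1)\approx1.061$.

The first process removes all the angular momentum from a hole of initial spin $j_i>0$. With $X=S_f/S_i$, the extracted fraction of the mass is $\eta=1-\sqrt{X/(1+j_i^2)}$. Equations \eqref{main} and \eqref{Lambda} give
\begin{equation}\label{X}
 1-\frac1X\ge\frac{\Lambda(j_i/X)^2}{2\tau}\,,\qquad\text{and hence}\qquad X(X-1)\ge\frac{27j_i^2}{128\,\tau}\,.
\end{equation}
For large $\tau$, it follows that
\begin{equation}\label{eta}
 \eta\le1-\frac1{\sqrt{1+j_i^2}}\Big[1+\frac{\Lambda(j_i)^2}{4\tau}\Big]+o(\tau^{-1})\,.
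\end{equation}
For $j_i\to1$ the explicit terms become $0.293-0.199/\tau$. Furthermore, $\eta\ge0$ means $X\le1+j_i^2$, and so Eq.~\eqref{X} requires
\begin{equation}
 \tau\ge\frac{27}{128\,(1+j_i^2)}\ge\frac{27}{256}\,.
\end{equation}
This minimal duration applies in particular to the constant-mass process of Ref.~\refcite{Gruber}. Any faster spin-down within our hypotheses consumes work.

To compare with Refs.~\refcite{Gruber,Bravetti}, we pass to the time $dt=ds/\kappa_K(S,J)$, assuming $|j|<1$ along the path. This is the time of distant observers for a slow sequence of Kerr states. For a strongly distorted hole it is the conventional Kerr normalization of horizon time \cite{AK}. Along an isentrope, the Ruppeiner line element is
\[
 dl_R^2=\frac{1}{T_H}\frac{\partial^2M}{\partial J^2}\,dJ^2=\frac{8\pi^2\,dJ^2}{S(1-j^4)}\,.
\]
In terms of this expression, Eq.~\eqref{rate} reads
\begin{equation}
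 \frac{dS_d}{dt}\ge\epsilon\Big(\frac{dl_R}{dt}\Big)^2,\qquad \epsilon=\frac{1-j^4}{4\,m(j)\,\kappa_K}\,.
\end{equation}
This determines the best universal value of the relaxation time, which had been a free parameter. The product $\epsilon\kappa_K=\frac3{16}(7-u^2)(u+1)/(u+2)^2$ rises from $27/256$ at $j=0$ to $1/4$ at extremality. The scale $1/T_H$ agrees with Hod's proposed bound on relaxation times \cite{Hod}.

The second process starts close to extremality, where $\epsilon$ diverges. By Eq.~\eqref{msimple}, $Sm\kappa_K\le\frac{32\pi}{27}R(1-j^2)^2$, and the right side increases with $R$ at fixed $J$. We can again replace $S$ by $S_f=\pi R_f^2$ and integrate, which gives
\begin{equation}\label{tanh}
 \frac{S_f-S_i}{S_f}\ge\frac{27R_f}{64\,t}\Big[\operatorname{artanh}\frac{2\pi J_i}{S_f}-\operatorname{artanh}\frac{2\pi J_f}{S_f}\Big]^2
\end{equation}
for a process of duration $t$. Let $J_f=0$ and $1-j_i\le R_f/t$, and call the left side $\zeta$. Then $1-2\pi J_i/S_f\le\zeta+R_f/t$, so that $\zeta\ge\frac{27R_f}{256\,t}\ln^2(\zeta+R_f/t)$ whenever $\zeta+R_f/t<1$. As $t/R_f\to\infty$, this implies
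\begin{equation}\label{log}
 \frac{S_f-S_i}{S_f}\ge\Big(\frac{27}{256}-o(1)\Big)\frac{R_f}{t}\,\ln^2\frac t{R_f}\,.
\end{equation}
The Ruppeiner length of Ref.~\refcite{Gruber} stays finite at extremality, and with a constant $\epsilon$ it gives a bound of order $1/t$. Equation \eqref{log} confirms that the losses grow near extremality, and it exceeds every such bound by an unbounded factor.

The third process is a sudden one, such as the capture of a thin shell, which may violate stability while it lasts. Here we drop both stability and axisymmetry. We assume instead that ingoing light rays converge, $\theta_n\le0$, and that $I=-\oint\theta_n\,dA$ is bounded in the past. By Eq.~\eqref{lin}, $w(1-\theta)$ is nondecreasing, and it is positive in the far past. Thus $\theta<1$ and $\kappa>1/2$. Integrating Eq.~\eqref{cross} over a section and using the Gauss--Bonnet theorem, we obtain
\begin{equation}
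 \dot I+\tfrac12I+\oint8\pi T_{\ell n}\,dA\le4\pi\,.
\end{equation}
It follows that $0\le I\le8\pi$, and then that $\int_0^\tau ds\oint8\pi T_{\ell n}\,dA\le4\pi(\tau+2)$. Let $\rho$ be the maximum of $|\varphi|$ during the process. Equation \eqref{speed} gives $8\pi^2(J_f-J_i)^2\le\Delta S_d\int_0^\tau\mu\,ds$, and therefore
\begin{equation}\label{sudden}
 S_f-S_i\ge\frac{8\pi^2(J_f-J_i)^2}{4\pi\rho^2(\tau+2)+\frac18\int_0^\tau ds\oint|\Sigma|^2\,dA}\,.
\end{equation}
The term with $\Sigma$ accounts for gravitational torques, and without symmetry $J$ refers to the field $\varphi$ carried along the generators. In axisymmetry this term vanishes, and $2\pi\rho$ is the largest circumference. An instantaneous transfer of angular momentum then costs at least $\pi(J_f-J_i)^2/\rho^2$.

\section{Conclusions \& Outlook}
We have derived a finite-time dissipation bound for rotating black holes from the Einstein equations. The dominant energy condition relates the torque to the entropy production and to the stress on the horizon, and stability limits that stress. The resulting length has no adjustable constant and an optimal line element. It gives a positive cost for every change of angular momentum, whatever the path.

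Several restrictions remain. The results are classical and assume a smooth horizon. The sharp bound needs axisymmetry and stable sections, while Eq.~\eqref{sudden} depends on the shape of the horizon. The duration is measured on the horizon, and its conversion to the time of distant observers depends on the exterior when the hole is strongly distorted. The examples that establish optimality are constructed near a finite piece of the horizon, and they approach equality for small changes of spin. For a finite change between Kerr states we have not determined the best constant, since reshaping the horizon also dissipates. Minimizing Eq.~\eqref{cost} over admissible families is the natural next problem.

\begin{thebibliography}{99}
\bibitem{Penrose} R. Penrose and R. M. Floyd, \emph{Nature Phys. Sci.} \textbf{229}, 177 (1971).
\bibitem{Christodoulou} D. Christodoulou, \emph{Phys. Rev. Lett.} \textbf{25}, 1596 (1970).
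\bibitem{SalamonBerry} P. Salamon and R. S. Berry, \emph{Phys. Rev. Lett.} \textbf{51}, 1127 (1983).
\bibitem{Gruber} C. Gruber, Black hole thermodynamics in finite time, arXiv:1601.00353.
\bibitem{Bravetti} A. Bravetti, C. Gruber and C. S. Lopez-Monsalvo, \emph{Phys. Rev. D} \textbf{93}, 064070 (2016), arXiv:1511.06801.
\bibitem{Avramov} V. Avramov \emph{et al.}, Black holes and thermogeometric optimization, arXiv:2410.11128.
\bibitem{Aman} J. E. \AA man, I. Bengtsson and N. Pidokrajt, Thermodynamic metrics and black hole physics, arXiv:1507.06097.
\bibitem{Wang} C. Wang, Z. Y. Li, X. R. Chen and B. Wu, Dissipation and optimal control of black hole phase transitions, arXiv:2612.18096.
\bibitem{Shi} Y. Shi and S. Long, Entropy and charge transport limit Mpemba preparation in holography, arXiv:2611.15654.
\bibitem{Shiraishi} N. Shiraishi, K. Funo and K. Saito, \emph{Phys. Rev. Lett.} \textbf{121}, 070601 (2018).
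\bibitem{Hennig} J. Hennig, M. Ansorg and C. Cederbaum, \emph{Class. Quantum Grav.} \textbf{25}, 162002 (2008).
\bibitem{DainReiris} S. Dain and M. Reiris, \emph{Phys. Rev. Lett.} \textbf{107}, 051101 (2011).
\bibitem{JRD} J. L. Jaramillo, M. Reiris and S. Dain, \emph{Phys. Rev. D} \textbf{84}, 121503 (2011).
\bibitem{Shape} M. Reiris and M. E. Gabach Clement, \emph{Phys. Rev. D} \textbf{88}, 044031 (2013).
\bibitem{GJ} E. Gourgoulhon and J. L. Jaramillo, \emph{Phys. Rep.} \textbf{423}, 159 (2006).
\bibitem{BF} I. Booth and S. Fairhurst, \emph{Phys. Rev. D} \textbf{75}, 084019 (2007).
\bibitem{CFL} L. Ciambelli, L. Freidel and R. G. Leigh, \emph{JHEP} \textbf{01}, 166 (2024).
\bibitem{HWZ} S. Hollands, R. M. Wald and V. G. Zhang, \emph{Phys. Rev. D} \textbf{110}, 024070 (2024).
\bibitem{BZ} R. D. Blandford and R. L. Znajek, \emph{Mon. Not. R. Astron. Soc.} \textbf{179}, 433 (1977).
\bibitem{Hayward} S. A. Hayward, \emph{Phys. Rev. D} \textbf{49}, 6467 (1994).
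\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \emph{Adv. Theor. Math. Phys.} \textbf{12}, 853 (2008).
\bibitem{HIW} S. Hollands, A. Ishibashi and R. M. Wald, \emph{Commun. Math. Phys.} \textbf{271}, 699 (2007).
\bibitem{AK} A. Ashtekar and B. Krishnan, \emph{Living Rev. Relativ.} \textbf{7}, 10 (2004).
\bibitem{Hod} S. Hod, \emph{Phys. Rev. D} \textbf{75}, 064013 (2007).
\end{thebibliography}

\end{document}
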